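\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{\it Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rot}{\operatorname{rot}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vphi}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Finf}{\mathbf{F}_\infty}

\title[A short proof of the estimates for determining modes and nodes]
{A short proof of the estimates for the number of determining
modes and nodes for the damped-driven 2D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}{\normalfont\fontsize{8}{10}\selectfont
{\bfseries Abstract.}
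We give a short self-contained proof of the theorem of Ilyin and Titi
on the number of determining modes and nodes for the two-dimensional
Navier--Stokes system with linear damping. One enstrophy estimate covers
both modes and nodes, and a truncation of the vorticity replaces its
uniform bound. The nodal inequality is read off from a Taylor identity
on a square. The argument also lowers the constant in the estimate for
the nodes from $\sqrt{68}$ to $3/2$ and gives convergence in $H^1$.
\par}
\end{quote}

\section{Introduction}\label{S:Intro}

This paper is concerned with the number of determining modes and nodes
for the system
\begin{equation}\label{NSE-damped}
\begin{aligned}
\partial_tu+(u\cdot\nabla)u+\nabla p&=\nu\Delta u-\mu u+f,\\
\div u&=0,\qquad u(0)=u_0,
\end{aligned}
\end{equation}
where $\nu>0$ and $\mu>0$. This is the Stommel--Charney model of ocean
circulation with the Coriolis force left out. We put
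\begin{equation}\label{F}
\Finf=\limsup_{t\to\infty}\|\rot f(t)\|_\infty
\end{equation}
and assume throughout that $\Finf<\infty$.

Determining modes go back to Foias and Prodi~\cite{FP}, and determining
nodes to Foias and Temam~\cite{FT}. Without damping, bounds linear in the
Grashof number were found by Jones and Titi~\cite{JT}. For
system~\eqref{NSE-damped} on the torus $\Omega=[0,L/\gamma]\times[0,L]$,
$0<\gamma\le1$, Ilyin and Titi \cite[Theorem~3.1]{IT} proved that the
first $m$ modes, or $N$ nodes placed one in each of $N$ equal squares
tiling $\Omega$, are determining if, respectively,
\begin{equation}\label{IT-bounds}
m+1>\frac2\gamma+\frac2{\pi^2}\,\frac{\Finf|\Omega|}{\mu\nu}\,,
\qquad
N>\sqrt{68}\ \frac{\Finf|\Omega|}{\mu\nu}\,.
\end{equation}
These bounds have the order of the sharp estimates for the dimension of
the global attractor \cite{IMT}, \cite{IT-long}. They are related to the
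radius of analyticity in~\cite{IT-an}. We know of no other proof
of~\eqref{IT-bounds}.

The proof in~\cite{IT} begins with estimates of the vorticity in $L_{2k}$
and the limit $k\to\infty$. The modes are then treated through the
equation for the high-frequency part of the difference of two solutions.
Its cross terms are removed by time-averaged a priori bounds and a
generalized Gronwall lemma, and a lower bound for the eigenvalues is taken
from earlier work. The nodes require a second energy argument and a nodal
inequality, whose proof passes through a trace estimate on a line.

Below we prove~\eqref{IT-bounds} with one energy argument. We do not
project the equation, so no cross terms arise. Every remainder is absorbed
at each instant by the viscous term, so no time averages are needed. We
do not even show that the vorticity is bounded: it is enough that its
excess over a fixed level tends to zero in $L_2$. The bound for the modes
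then comes from counting lattice points in a rectangle, and the bound for
the nodes from the identity~\eqref{Taylor}. No lemma of~\cite{IT}
or~\cite{JT} is used.

Several of the ideas are not ours. The level $\Finf/\mu$ for the
vorticity, and the integration by parts in the enstrophy balance that
exploits it, are due to Ilyin and Titi; Lemma~\ref{L:main} is closest to
their treatment of the nodes. Reducing different kinds of determining
functionals to one approximation inequality is the approach of Cockburn,
Jones and Titi~\cite{CJT}, Holst and Titi~\cite{HT}, and
Chueshov~\cite{Ch}. The truncation is Stampacchia's~\cite{St}. Nodal
inequalities of the form~\eqref{nodal} come from~\cite{JT} (see
also~\cite{AOT}), and the identity~\eqref{Taylor} is classical in bivariate
approximation, see \cite{Gordon},~\cite{Sard}.

The plan is as follows. Section~\ref{S:main} contains the energy argument.
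In section~\ref{S:modes-nodes} we apply it to modes and nodes on the torus
and then to stress-free boundary conditions, which recovers
\cite[Theorem~3.2]{IT} as well. The nodal inequality is proved in the
Appendix, section~\ref{S:Appen}.

\section{Determining functionals for the damped Navier--Stokes equations}
\label{S:main}

\subsection*{Periodic boundary conditions}
Let $\Omega=[0,L/\gamma]\times[0,L]$, $0<\gamma\le1$. We write
$\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product in
$L_2(\Omega)$, and $\nabla^\perp=(-\partial_2,\partial_1)$. As
in~\cite{IT}, velocities and forces lie in the space $H$ of solenoidal
periodic $L_2$ fields with zero mean. The Stokes operator is $A=-\Delta$
with $D(A)=H\cap H^2_{\mathrm{per}}$. Its eigenvalues are
$\lambda_1\le\lambda_2\le\dots$, and $P_m$ is the orthogonal projection
onto the span of the first $m$ eigenfunctions. For $w\in D(A)$ and
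$\omega=\rot w$, Fourier series give
\begin{equation}\label{norms}
\|\omega\|=\|A^{1/2}w\|,\qquad
\|\nabla\omega\|=\|Aw\|,\qquad
\|w\|_\infty\le c_\Omega\|\nabla\omega\|.
\end{equation}
The value of $c_\Omega$ will not enter the results.

For $u_0\in H$ and $f\in L_\infty(0,\infty;H)$ system~\eqref{NSE-damped}
has a unique weak solution, and $u\in L_2(\tau,T;D(A))$,
$\partial_tu\in L_2(\tau,T;H)$ whenever $0<\tau<T<\infty$
(see~\cite{CF}; the term $\mu u$ does not affect this theory). The
vorticity $\vphi=\rot u$ therefore satisfies
\begin{equation}\label{vort}
\partial_t\vphi+u\cdot\nabla\vphi-\nu\Delta\vphi+\mu\vphi=\rot f
\end{equation}
with $\vphi\in L_2(\tau,T;H^1)$ and
$\partial_t\vphi\in L_2(\tau,T;H^{-1})$. In this class we have the usual
chain rule
$\partial_t\int G(\vphi)\,dx=\langle\partial_t\vphi,G'(\vphi)\rangle$
for $G'$ Lipschitz with $G'(0)=0$. Inequalities and limits in $t$ are
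understood up to a set of measure zero.

Let $v$ be a second solution of~\eqref{NSE-damped}, with arbitrary initial
value in $H$ and force $g\in L_\infty(0,\infty;H)$.

\begin{definition}\label{D:det}
A seminorm $\eta$ on $D(A)$ is \emph{determining} if, for all such $u$
and $v$, the conditions
$$
\|f(t)-g(t)\|\to0,\qquad \eta(u(t)-v(t))\to0\qquad(t\to\infty)
$$
imply that $\|u(t)-v(t)\|\to0$. The first $m$ modes are determining if
$\eta(w)=\|P_mw\|$ is. The nodes $x^1,\dots,x^N$ are determining if
$\eta(w)=\max_j|w(x^j)|$ is.
\end{definition}

This is the definition used in~\cite{IT}. In section~3 of that paper the
forces are assumed to satisfy $\|\rot(f-g)\|_\infty\to0$, which implies
$\|f-g\|\to0$ by the Poincar\'e inequality.

\begin{lemma}\label{L:main}
Suppose that for some $\ve,C>0$
\begin{equation}\label{approx}
\|w\|\le\ve\|Aw\|+C\eta(w)\quad\text{for all }w\in D(A),
\qquad\text{and}\qquad \ve\,\Finf<\mu\nu.
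\end{equation}
Then $\eta$ is determining. Moreover, the conditions of
Definition~$\ref{D:det}$ imply that $\|\rot(u(t)-v(t))\|\to0$.
\end{lemma}

\begin{proof}
We fix $K$ with $\Finf/\mu<K<\nu/\ve$ and set
$z=\max(|\vphi|-K,0)\sgn\vphi$. Then
$$
|\vphi|\le K+|z|,\qquad \vphi z=z^2+K|z|,\qquad
z\nabla\vphi=\tfrac12\nabla(z^2),\qquad \nabla\vphi\cdot\nabla z\ge0.
$$
We test~\eqref{vort} with $z$. The transport term vanishes since
$\div u=0$, and the viscous term is non-negative. Hence, for large $t$,
$$
\tfrac12\partial_t\|z\|^2+\mu\|z\|^2\le
\int_\Omega\bigl(|\rot f|-\mu K\bigr)|z|\,dx\le0,
$$
so that $\|z(t)\|\to0$.

Next, let $w=u-v$ and $\omega=\rot w$. Subtracting the two vorticity
equations gives
$$
\partial_t\omega+v\cdot\nabla\omega+\div(\vphi w)-\nu\Delta\omega
+\mu\omega=\rot(f-g).
$$
We test with $\omega$. The transport term again vanishes, and
$$
\begin{aligned}
\tfrac12\partial_t\|\omega\|^2+\mu\|\omega\|^2+\nu\|\nabla\omega\|^2
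&=(\vphi w,\nabla\omega)-(f-g,\nabla^\perp\omega)\\
&\le\bigl(\|\vphi w\|+\|f-g\|\bigr)\|\nabla\omega\|.
\end{aligned}
$$
By \eqref{norms} and \eqref{approx},
$$
\|\vphi w\|\le K\|w\|+\|z\|\,\|w\|_\infty\le
\bigl(K\ve+c_\Omega\|z\|\bigr)\|\nabla\omega\|+KC\eta(w).
$$
Put $\delta=(\nu-K\ve)/2>0$ and $\beta=KC\eta(w)+\|f-g\|$. For large $t$
we have $c_\Omega\|z\|\le\delta$, and therefore
\begin{equation}\label{ode}
\tfrac12\partial_t\|\omega\|^2+\mu\|\omega\|^2\le
\beta\|\nabla\omega\|-\delta\|\nabla\omega\|^2\le\frac{\beta^2}{4\delta}\,.
\end{equation}
Since $\beta(t)\to0$, integration of~\eqref{ode} gives
$\|\omega(t)\|\to0$. Finally, $\|w\|\le\lambda_1^{-1/2}\|\omega\|$.
\end{proof}

\section{Determining modes and nodes}\label{S:modes-nodes}

\subsection*{Determining modes}
Expanding in eigenfunctions, we have
$$
\|w\|\le\lambda_{m+1}^{-1}\|Aw\|+\|P_mw\|.
$$
By Lemma~\ref{L:main} the first $m$ modes are determining as soon as
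\begin{equation}\label{spectral}
\lambda_{m+1}>\Lambda:=\frac{\Finf}{\mu\nu}\,,
\end{equation}
that is, as soon as $m+1$ exceeds the number $n$ of eigenvalues in
$(0,\Lambda]$.

Counted with multiplicity, the eigenvalues are
$(2\pi/L)^2(\gamma^2k_1^2+k_2^2)$, $k\in\mathbb Z^2\setminus\{0\}$. Those
in $(0,\Lambda]$ have $|k_1|\le r/\gamma$ and $|k_2|\le r$, where
$r=L\sqrt\Lambda/(2\pi)$. If $r<1$, then $k_2=0$ and $n\le2/\gamma$. If
$r\ge1$, then, since $\gamma\le1$,
$$
n\le\Bigl(\frac{2r}\gamma+1\Bigr)(2r+1)-1\le\frac{4r^2+4r}\gamma
\le\frac{8r^2}\gamma=\frac2{\pi^2}\,\Lambda|\Omega|.
$$

\subsection*{Determining nodes}
Let $\Omega$ be divided into $N$ equal squares $Q_j$ of side $l$, so that
$l^2=|\Omega|/N$. Take any points $x^j\in Q_j$ and put
$\eta(w)=\max_j|w(x^j)|$. By Lemma~\ref{L:nodal} of the Appendix, the
first inequality in~\eqref{approx} holds with $\ve=3|\Omega|/(2N)$. The
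second then reads $N>\frac32\Lambda|\Omega|$.

Together, the two cases prove the main result.

\begin{theorem}\label{T:main}
Consider system~\eqref{NSE-damped} on the torus
$\Omega=[0,L/\gamma]\times[0,L]$, $0<\gamma\le1$. The first $m$ modes are
determining if
\begin{equation}\label{modes}
m+1>\max\left\{\frac2\gamma\,,\
\frac2{\pi^2}\,\frac{\Finf|\Omega|}{\mu\nu}\right\}.
\end{equation}
Any $N$ nodes, one in each of $N$ equal squares tiling $\Omega$, are
determining if
\begin{equation}\label{nodes}
N>\frac32\,\frac{\Finf|\Omega|}{\mu\nu}\,.
\end{equation}
In both cases the difference of the two solutions tends to zero in $H^1$.
\end{theorem}

\begin{remark}
The conditions~\eqref{IT-bounds} imply \eqref{modes} and~\eqref{nodes},
respectively, so Theorem~\ref{T:main} contains \cite[Theorem~3.1]{IT}. The
form~\eqref{modes} also appears in the course of the proof in~\cite{IT}.
In terms of the side of the squares, \eqref{nodes} says that
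$l^2\Finf<\frac23\mu\nu$, whatever the size and aspect ratio of the torus.
\end{remark}

\subsection*{Stress-free boundary conditions}
Now let $\Omega\subset\mathbb R^2$ be bounded and simply connected, with
$C^2$ boundary, and impose
\begin{equation}\label{stress-free}
u\cdot\mathbf n|_{\partial\Omega}=0,\qquad \rot u|_{\partial\Omega}=0,
\end{equation}
where $\mathbf n$ is the unit normal. The problem is then
equation~\eqref{vort} with $\vphi|_{\partial\Omega}=0$ and
$u=\nabla^\perp\Delta^{-1}\vphi$, where $\Delta$ is the Dirichlet
Laplacian. It has solutions in the same class as above, with $H^1_0$ in
place of $H^1$ (see~\cite{CIZ}, \cite{IMT}). The space $H$ consists of the
solenoidal fields tangent to the boundary. The eigenfunctions of $A$ are
$\lambda_k^{-1/2}\nabla^\perp e_k$, where $e_k$ are the orthonormal
Dirichlet eigenfunctions, $-\Delta e_k=\lambda_ke_k$.

This gives the two equalities in~\eqref{norms}. The inequality
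in~\eqref{norms} follows from $H^1_0\subset L_4$, the boundedness of
$\Delta^{-1}\colon L_4\to W^2_4$, and $W^1_4\subset L_\infty$. Both test
functions $z$ and $\omega$ lie in $H^1_0$. Hence the proof of
Lemma~\ref{L:main} applies unchanged, and~\eqref{spectral} is again
sufficient. The Li--Yau inequality~\cite{LY} states that the Dirichlet
eigenvalues of a bounded planar domain satisfy
$\lambda_k\ge2\pi k/|\Omega|$. We thus recover \cite[Theorem~3.2]{IT}.

\begin{theorem}\label{T:stress-free}
For system~\eqref{NSE-damped} with boundary
conditions~\eqref{stress-free} the first $m$ modes are determining if
$$
m+1>\frac1{2\pi}\,\frac{\Finf|\Omega|}{\mu\nu}\,.
$$
\end{theorem}

\section{Appendix. Proof of the nodal inequality}\label{S:Appen}

\begin{lemma}\label{L:nodal}
Let the periodic rectangle $\Omega$ be divided into equal squares $Q_j$ of
side $l$, let $x^j\in Q_j$, and let $\eta(w)=\max_j|w(x^j)|$. Then every
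scalar or vector function $w\in H^2_{\mathrm{per}}(\Omega)$ satisfies
\begin{equation}\label{nodal}
\|w\|\le\tfrac32\,l^2\|\Delta w\|+2|\Omega|^{1/2}\eta(w).
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $w$ smooth. We denote the coordinates by $(x,y)$
and the node in $Q_j$ by $(a_j,b_j)$. For $(x,y)\in Q_j$ we set
$$
Xh(x,y)=\int_{a_j}^xh(s,y)\,ds,\qquad
Yh(x,y)=\int_{b_j}^yh(x,s)\,ds.
$$
If $I$ is the horizontal side of $Q_j$, then
$|Xh(x,y)|^2\le|x-a_j|\int_I|h(s,y)|^2ds$ and
$\int_I|x-a_j|\,dx\le l^2/2$. Hence $X$ has norm at most $l/\sqrt2$ in
$L_2(\Omega)$, and by symmetry so does $Y$.

On $Q_j$ we have $Xw_x=w-w(a_j,y)$, $Yw_y=w-w(x,b_j)$, and
$XYw_{xy}=w-w(a_j,y)-w(x,b_j)+w(a_j,b_j)$. Therefore
\begin{equation}\label{Taylor}
w=w(a_j,b_j)+Xw_x+Yw_y-XYw_{xy}\qquad\text{on }Q_j.
\end{equation}
Taking norms in $L_2(\Omega)$ and using
$\|w_x\|+\|w_y\|\le\sqrt2\,\|\nabla w\|$, we find
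$$
\|w\|\le|\Omega|^{1/2}\eta(w)+l\|\nabla w\|+\tfrac12l^2\|w_{xy}\|.
$$
By Parseval's identity $\|w_{xy}\|\le\frac12\|\Delta w\|$ and, as
in~\cite{IT}, we interpolate the middle term:
$$
l\|\nabla w\|\le l\|w\|^{1/2}\|\Delta w\|^{1/2}
\le\tfrac12\|w\|+\tfrac12l^2\|\Delta w\|.
$$
Thus $\frac12\|w\|\le|\Omega|^{1/2}\eta(w)+\frac34l^2\|\Delta w\|$, which
is~\eqref{nodal}.
\end{proof}

\end{document}
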